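\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the mean asymptotics for the real zeros\\ of trigonometric polynomials with dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n([0,2\pi])$ count the zeros in $[0,2\pi]$ of
\[
f_n(t):=\sum_{k=1}^n a_k\cos(kt)+b_k\sin(kt),
\]
where $(a_k)$ and $(b_k)$ are independent copies of a stationary Gaussian sequence. Angst, Dalmao and Poly proved that
\[
\lim_{n\to+\infty}\frac{\E[N_n([0,2\pi])]}{n}=\frac{2}{\sqrt3}
\]
when the spectral density is integrable, continuous on $]0,2\pi[$ and bounded below by a positive constant. We give a short proof of this theorem, in which continuity plays no role. It bounds the error in the Kac--Rice formula by a single quantity, the expected square of $f_n+i\sqrt3\,f_n'/n$, and shows by an elementary density argument that this quantity is negligible in $\mathbb L^1$.
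\end{abstract}

\section{Introduction}

Counting the real zeros of a random function is a classical problem, which goes back to the work of Littlewood and Offord \cite{LO} and Kac \cite{Kac} on algebraic polynomials. For trigonometric polynomials of degree $n$ with independent standard Gaussian coefficients, Dunnage \cite{Dun} found that a period contains about $2n/\sqrt3$ zeros. The asymptotics
\begin{equation}\label{eq.mean}
\lim_{n\to+\infty}\frac{\E[N_n([0,2\pi])]}{n}=\frac{2}{\sqrt3}
\end{equation}
is now known for all independent, identically distributed, centered coefficients with unit variance \cite{Fla}.

\bigskip
For dependent Gaussian coefficients, constant and geometric correlations were treated in \cite{Sam,RS}. The first general result is Theorem 1 of Angst, Dalmao and Poly \cite{ADP}, which gives \eqref{eq.mean} for stationary coefficients whose spectral density is integrable, continuous on $]0,2\pi[$ and bounded away from zero. Their proof finds the limits of the three entries of the normalized covariance matrix of $(f_n,f_n')$ on compact subsets of $]0,2\pi[$. This takes decay estimates for three kernels and Bernstein's inequality, and a separate argument then deals with the endpoints. Angst, Pautrel and Poly \cite[Theorem 1.3]{APP} later obtained \eqref{eq.mean} whenever the logarithm of the density belongs to $\mathbb L^{1+\eta}$ for some $\eta>0$, with an arbitrary singular part, by a longer route through a functional central limit theorem. We refer to \cite{Pau,APP} for cases where \eqref{eq.mean} fails, to \cite{Gas} for the variance and to \cite{ANP} for non-Gaussian coefficients.

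\bigskip
The purpose of this note is to prove the theorem of \cite{ADP} without finding the limit of any of these three entries. Multiplying the covariance matrix by a scalar does not change the Kac--Rice density, so it is enough to know that the normalized matrix is almost scalar, that is, that its two eigenvalues are close. Their difference is the modulus of one complex number, which depends linearly on the spectral density. Thanks to this linearity, it suffices to treat the case where the density is a trigonometric polynomial, and there the result comes down to the identity $\int_0^1(1-3u^2)\,du=0$. The argument works on the whole period at once, and needs neither decay estimates for kernels nor Bernstein's inequality.

As in \cite{ADP}, we start from the Kac--Rice formula, write second moments as convolutions, and bound the variance below using the positivity of the Fej\'er kernel. That $|\E[(X+iY)^2]|$ measures the anisotropy of a random vector $(X,Y)$ is well known in signal processing, see e.g. \cite{Oll}, and the density argument is the one usually given for the Riemann--Lebesgue Lemma. What we believe to be new is the reduction of \eqref{eq.mean} to this one quantity. The limit in Theorem \ref{thm.main} below is itself covered by \cite{APP}.

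\bigskip
The note is organized as follows. Section 2 fixes the model and the assumptions. In Section 3 we normalize the polynomial and its derivative and show that the pair is asymptotically isotropic. Section 4 deduces \eqref{eq.mean}.

\section{The model and the assumptions}

Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be two independent centered Gaussian sequences with
\[
\E[a_ka_l]=\E[b_kb_l]=\rho(k-l),
\]
where $\rho:\mathbb Z\to\mathbb R$ is even and $\rho(0)=1$. We write $N_n([0,2\pi])$ for the number of zeros in $[0,2\pi]$ of
\[
f_n(t):=\sum_{k=1}^n a_k\cos(kt)+b_k\sin(kt).
\]
For $2\pi$-periodic functions, all norms, Fourier coefficients $\widehat g(r)$ and convolutions are taken with respect to the probability measure $dx/2\pi$. Thus $\|g\ast h\|_1\le\|g\|_1\|h\|_1$, and the convolution of $g$ with $x\mapsto e^{irx}$ is $t\mapsto\widehat g(r)e^{irt}$. We assume that $\rho$ has a spectral density $\psi_\rho$ which is bounded away from zero:
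\begin{equation}\label{eq.hypo}
\psi_\rho\in\mathbb L^1([0,2\pi]),\qquad \widehat{\psi_\rho}(r)=\rho(r)\ \text{ for all } r\in\mathbb Z,\qquad \gamma_\rho:=\inf\psi_\rho>0.
\end{equation}
These are the hypotheses of \cite{ADP}, with continuity removed.\footnote{In \cite{ADP}, $\psi_\rho$ is introduced as the sum of $\sum_r\rho(r)e^{irx}$ on $]0,2\pi[$ and is used through the identity $\widehat{\psi_\rho}=\rho$. If the sum is read pointwise, this identity is de la Vall\'ee-Poussin's theorem: a trigonometric series which converges outside a countable set to a finite integrable function is the Fourier series of that function \cite[Chapter IX, \S3]{Zyg}.} They allow long-range correlations, such as those of fractional Gaussian noise with Hurst index $1/2<H<1$.

\section{Normalization and isotropy}

We set
\[
F_n(t):=\frac{f_n(t)}{\sqrt n},\qquad G_n(t):=\frac{\sqrt3}{n}\,F_n'(t),\qquad Q_n(t):=\E\left[\big(F_n(t)+iG_n(t)\big)^2\right].
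\]
Note that $Q_n$ is the expectation of a square, not of a squared modulus. The Fej\'er kernel $K_n(x):=\frac1n\big|\sum_{k=1}^ne^{ikx}\big|^2$ is non-negative with mean one, so that for all $t$
\begin{equation}\label{eq.low}
\E[F_n(t)^2]=\frac1n\sum_{k,l=1}^n\rho(k-l)\cos((k-l)t)=K_n\ast\psi_\rho(t)\ge\gamma_\rho.
\end{equation}
The next lemma uses only the first two conditions in \eqref{eq.hypo}.

\begin{lem}\label{lem.iso}
As $n$ goes to infinity, $\|Q_n\|_1$ goes to zero.
\end{lem}

\begin{proof}
With $u_k:=\sqrt3\,k/n$, we have
\[
F_n(t)+iG_n(t)=\frac1{\sqrt n}\sum_{k=1}^n a_k\big(\cos(kt)-iu_k\sin(kt)\big)+b_k\big(\sin(kt)+iu_k\cos(kt)\big).
\]
Squaring and taking the expectation gives
\begin{align*}
Q_n(t)&=\frac1n\sum_{k,l=1}^n\rho(k-l)\Big[(1-u_ku_l)\cos((k-l)t)-i(u_k-u_l)\sin((k-l)t)\Big]\\
&=\frac1n\sum_{k,l=1}^n\rho(k-l)\,(1-u_k)(1+u_l)\,e^{i(k-l)t},
\end{align*}
where the two sums agree because the terms that are antisymmetric in $(k,l)$ cancel. In other words, $Q_n=M_n\ast\psi_\rho$ with
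\[
M_n(x):=\frac1n\left(\sum_{k=1}^n(1-u_k)e^{ikx}\right)\left(\sum_{l=1}^n(1+u_l)e^{-ilx}\right).
\]
Since $|1-u_k|\le1$ and $|1+u_l|\le3$, the Cauchy--Schwarz inequality and Parseval's identity give $\|M_n\|_1\le3$. Moreover, for $r\in\mathbb Z$,
\begin{equation}\label{eq.coef}
\widehat{M_n}(r)=\frac1n\sum_{k-l=r}(1-u_k)(1+u_l)=\frac1n\sum_{l=1}^n\left(1-\frac{3l^2}{n^2}\right)+O\left(\frac{|r|}{n}\right)=O\left(\frac{1+|r|}{n}\right),
\end{equation}
with absolute constants. For the second equality, we replaced $u_k$ by $u_l$, which differs from it by $\sqrt3\,|r|/n$, and added the missing values of $l$, of which there are at most $|r|$. For the third, we used $\sum_{l=1}^n3l^2=n^3+O(n^2)$.

For any trigonometric polynomial $P$, we therefore have
\[
\|Q_n\|_1\le\|M_n\ast(\psi_\rho-P)\|_1+\|M_n\ast P\|_1\le3\|\psi_\rho-P\|_1+\sum_r|\widehat{M_n}(r)|\,|\widehat P(r)|.
\]
The last sum has a fixed finite number of terms, so it goes to zero by \eqref{eq.coef}. Hence $\limsup_n\|Q_n\|_1\le3\|\psi_\rho-P\|_1$, and the lemma follows because trigonometric polynomials are dense in $\mathbb L^1$.
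\end{proof}

\section{Asymptotics of the mean number of real zeros}

We use the Kac--Rice formula in the following form, see \cite[Theorem 3.2]{AW}. If $X$ is a centered Gaussian process with $C^1$ paths on $[0,2\pi]$ and $\E[X(t)^2]>0$ for all $t$, then its expected number of zeros is
\[
\frac1\pi\int_0^{2\pi}\sqrt{J\big(X(t),X'(t)\big)}\,dt,\qquad\text{where}\quad J(X,Y):=\frac{\E[X^2]\,\E[Y^2]-\E[XY]^2}{\E[X^2]^2}.
\]
The link between this integrand and $Q_n$ is an inequality on $2\times2$ matrices.

\begin{lem}\label{lem.gap}
If $X$ and $Y$ are real square integrable random variables with $\E[X^2]>0$, then
\[
|J(X,Y)-1|\le\frac{\left|\E[(X+iY)^2]\right|}{\E[X^2]}.
\]
\end{lem}

\begin{proof}
Set $A:=\E[X^2]$, $B:=\E[Y^2]$, $C:=\E[XY]$, and let $0\le\lambda_-\le\lambda_+$ be the eigenvalues of $\left(\begin{smallmatrix}A&C\\C&B\end{smallmatrix}\right)$. Since $\lambda_-\le A\le\lambda_+$, both $1$ and $J(X,Y)=\lambda_-\lambda_+/A^2$ lie in the interval $[\lambda_-/A,\lambda_+/A]$. It remains to note that
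\[
\lambda_+-\lambda_-=\sqrt{(A-B)^2+4C^2}=|A-B+2iC|=\left|\E[(X+iY)^2]\right|.\qedhere
\]
\end{proof}

The two lemmas now give the main result.

\begin{thm}\label{thm.main}
Under the assumptions \eqref{eq.hypo}, we have
\[
\left|\frac{\E[N_n([0,2\pi])]}{n}-\frac2{\sqrt3}\right|\le\frac{2}{\sqrt3\,\gamma_\rho}\,\|Q_n\|_1\xrightarrow[n\to+\infty]{}0.
\]
\end{thm}

\begin{proof}
By \eqref{eq.low}, the Kac--Rice formula applies to $F_n$, which has the same zeros as $f_n$. Writing $J_n(t):=J(F_n(t),G_n(t))$ and recalling that $F_n'=nG_n/\sqrt3$, we get
\[
\frac{\E[N_n([0,2\pi])]}{n}=\frac2{\sqrt3}\times\frac1{2\pi}\int_0^{2\pi}\sqrt{J_n(t)}\,dt.
\]
By Lemma \ref{lem.gap} and \eqref{eq.low}, we have $|\sqrt{J_n}-1|\le|J_n-1|\le|Q_n|/\gamma_\rho$ everywhere. Integrating gives the inequality, and Lemma \ref{lem.iso} gives the limit.
\end{proof}

We end with two by-products of the argument.

\begin{rem}
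If in addition $\sum_r|r\rho(r)|<+\infty$, then \eqref{eq.coef} yields $\|Q_n\|_1\le\sum_r|\widehat{M_n}(r)\rho(r)|=O(1/n)$, so that $\E[N_n([0,2\pi])]=2n/\sqrt3+O(1)$.
\end{rem}

\begin{rem}
For the limit \eqref{eq.mean}, the condition $\gamma_\rho>0$ can be relaxed to $1/\psi_\rho\in\mathbb L^1$, a case also covered by \cite{APP}. Indeed, the variance $K_n\ast\psi_\rho$ is then still positive everywhere, and Jensen's inequality gives $1/(K_n\ast\psi_\rho)\le K_n\ast(1/\psi_\rho)$. Using $|\sqrt{J_n}-1|\le|J_n-1|^{1/2}$, Lemma \ref{lem.gap} and the Cauchy--Schwarz inequality, we obtain
\[
\big\|\sqrt{J_n}-1\big\|_1^2\le\|Q_n\|_1\,\|1/\psi_\rho\|_1\xrightarrow[n\to+\infty]{}0.
\]
This applies to fractional Gaussian noise with any Hurst index $0<H<1$, whose spectral density is continuous and positive on $]0,2\pi[$ and of exact order $|x|^{1-2H}$ at the origin \cite[Proposition 2.1 and Corollary 2.1]{Ber}.
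\end{rem}

\end{document}
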